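\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{a4wide,amsmath}
\usepackage{mathrsfs}
\usepackage{amsthm}
\numberwithin{equation}{section}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\redel}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\textup{HS}}

\begin{document}

\title[An elementary proof of Lipschitz stability]{Linearised Calder\'on problem: An elementary proof of Lipschitz stability for infinite-dimensional spaces of perturbations}
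\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stability theorem of Garde and Hyv\"onen for the linearised Calder\'on problem in the unit disk. The theorem concerns perturbations of radial Zernike order at most $K$. It bounds the Hilbert--Schmidt norm of the data from above and, under a sign condition, from below. We obtain both bounds from one termwise inequality and one elementary integral. The argument also lowers the Lipschitz constant from $\sqrt{2\pi}\binom{2K}{K}$ to its optimal value $\sqrt{\pi(K+1/2)}$. The accompanying reconstruction formula follows in a few lines. As a complement, we use a telescoping sum to give a short proof of the same authors' recent sharp estimate without the sign condition.
\end{abstract}

\maketitle

{\narrower\noindent Keywords: Calder\'on problem, linearisation, Lipschitz stability, Zernike polynomials.\par}
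\smallskip
{\narrower\noindent 2020 Mathematics Subject Classification: 35R30, 35R25.\par}

\section{Introduction} \label{sec:intro}

\subsection{Linearised Calder\'on problem}

Let $D$ be the unit disk in $\R^2\simeq\C$, let $\inner{\,\cdot\,,\,\cdot\,}$ be the inner product of $L^2(\partial D)$, and let $L^2_\diamond(\partial D)$ be the subspace of functions with zero mean. Given a current density $f\in L^2_\diamond(\partial D)$, write $u_f$ for a harmonic function in $D$ with normal derivative $f$. Linearising the Neumann-to-Dirichlet map of the equation $\nabla\cdot(\gamma\nabla u)=0$ at $\gamma=1$, in the direction $\eta$, produces the operator $F\eta$ given by
\begin{equation} \label{eq:F}
	\inner{(F\eta)f,g} = -\int_D \eta\,\nabla u_f\cdot\overline{\nabla u_g}\,\di x, \qquad f,g\in L^2_\diamond(\partial D).
\end{equation}
The problem of recovering $\eta$ from such linearised data goes back to Calder\'on~\cite{Calderon}. Garde and Hyv\"onen observed that $\eta$ need not be bounded \cite[Proposition~1.1]{GH}.

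\begin{proposition} \label{prop:L2}
	Formula \eqref{eq:F} defines an operator $F\in\mathscr{L}(L^2(D),\mathscr{L}(L^2_\diamond(\partial D)))$.
\end{proposition}

The main theorem of \cite{GH} says that $\eta$ depends Lipschitz continuously on $F\eta$ within certain infinite-dimensional sets, provided that $F\eta$ is measured in the Hilbert--Schmidt norm $\norm{\,\cdot\,}_\HS$. Our purpose is to simplify its proof.

\subsection{Main results}

The functions $f_m(\e^{\I\theta}) = \e^{\I m\theta}/\sqrt{2\pi}$, $m\in\Z\setminus\{0\}$, are an orthonormal basis of $L^2_\diamond(\partial D)$. In $L^2(D)$ we use the orthonormal basis of Zernike polynomials~\cite{Zernike},
\begin{equation*}
	\psi_{j,k}(r\e^{\I\theta}) = \sqrt{\frac{\abs{j}+2k+1}{\pi}}\,R^{\abs{j}}_{\abs{j}+2k}(r)\,\e^{\I j\theta}, \qquad j\in\Z,\enskip k\in\N_0,
\end{equation*}
whose radial parts are
\begin{equation} \label{eq:R}
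	R^{l}_{l+2k}(r) = \sum_{i=0}^k(-1)^i\frac{(l+2k-i)!}{i!\,(k-i)!\,(l+k-i)!}\,r^{l+2k-2i}.
\end{equation}
Throughout, $c_{j,k}$ denote the coefficients of $\eta = \sum_{j,k}c_{j,k}\psi_{j,k}$. Following \cite{GH}, for $K\in\N_0$ we put
\begin{align*}
	\mathcal{W}_K &= \{\eta\in L^2(D) \mid c_{j,k}=0 \text{ whenever } k>K\}, \\
	\mathcal{A}_K &= \{\eta\in\mathcal{W}_K \mid \redel(c_{j,k}\overline{c_{j,k'}})\geq 0 \text{ for all } j,k,k'\}.
\end{align*}
For every $k\leq K$, the set $\mathcal{A}_K$ contains the infinite-dimensional space $\mathcal{H}_k$, the closed span of $\{\psi_{j,k}\}_{j\in\Z}$.

The first statement is the reconstruction formula \cite[Theorem~1.3]{GH}. Here $\sgn(0)=1$.

\begin{theorem} \label{thm:recon}
	Let $\eta\in L^2(D)$, $j\in\Z$, $k\in\N_0$, and $l=\abs{j}$. Then
	\begin{align*}
		c_{j,k} = {}&-\sqrt{\pi(l+2k+1)}\binom{l+2k}{k}\bigl\langle (F\eta)f_{\sgn(j)(k+1)},f_{\sgn(j)(l+k+1)}\bigr\rangle \\
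		&-\sum_{i=0}^{k-1}c_{j,i}\frac{\sqrt{(l+2k+1)(l+2i+1)}}{l+k+i+1}\binom{l+2k}{k-i}.
	\end{align*}
\end{theorem}

The second is the stability theorem \cite[Theorem~1.4]{GH}, with smaller constants.

\begin{theorem} \label{thm:main}
	Let $K\in\N_0$. If $\eta\in\mathcal{W}_K$, then $F\eta$ is a Hilbert--Schmidt operator and
	\begin{equation} \label{eq:upper}
		\norm{F\eta}_\HS \leq \frac{2}{\sqrt{\pi}}\sqrt{K+1}\,\norm{\eta}_{L^2(D)}.
	\end{equation}
	If $\eta\in\mathcal{A}_K$, then
	\begin{equation} \label{eq:lower}
		\norm{\eta}_{L^2(D)} \leq \sqrt{\pi\bigl(K+\tfrac{1}{2}\bigr)}\,\norm{F\eta}_\HS.
	\end{equation}
\end{theorem}

In \cite{GH}, the number $K+1$ in \eqref{eq:upper} is replaced by $2K+H_K+4$, where $H_K\geq0$ is a harmonic number. The constant in \eqref{eq:lower} is there $\sqrt{2\pi}\binom{2K}{K}$, or $\sqrt{\pi}$ when $K=0$. Since $\binom{2K}{K}\geq K+1$, Theorem~\ref{thm:main} implies each of these estimates. The constant in \eqref{eq:lower} is optimal, even on $\mathcal{H}_K$; see Remark~\ref{rem:optimal}.

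Garde and Hyv\"onen have recently removed the sign condition \cite[Theorem~1.1]{GH2}, and we give a short proof of that estimate as well. Let $\mu_K>0$ be the smallest eigenvalue of the Hilbert matrix $\mathsf{H} = [(k+k'+1)^{-1}]_{k,k'=0}^K$.

\begin{theorem} \label{thm:full}
	For all $\eta\in\mathcal{W}_K$,
	\begin{equation} \label{eq:full}
		\norm{\eta}_{L^2(D)} \leq \sqrt{\frac{\pi}{2\mu_K}}\,\norm{F\eta}_\HS,
	\end{equation}
	and no smaller constant has this property.
\end{theorem}

\subsection{Comments on the main results}

All proofs of these estimates, including ours, begin with the matrix of $F\eta$ in the Fourier basis. Its computation in Lemma~\ref{lem:matrix} is not new. The formula is from \cite{GH}, its derivation by integration by parts appears in \cite[Lemma~3.1]{GH2}, and a related triangular representation was found earlier by Kindermann~\cite{Kindermann}. The way in which the sign condition discards cross terms is also taken from \cite{GH}.

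The real task is to estimate $\norm{F\psi_{j,k}}_\HS$ uniformly in $j$, and this is the step we simplify. In \cite{GH}, the upper and lower bounds have separate proofs, both relying on inequalities for the trigamma function. The lower bound also needs a specially chosen subsequence of matrix entries, a monotonicity analysis of a product in three parameters, and a modification for $k=0$. We replace all of this by the single inequality \eqref{eq:sandwich}, whose left-hand side can be squared and integrated exactly. The exponential factor in \cite{GH} arises from bounding the product by its worst value, although the product tends to one along each diagonal of the matrix. Inequality \eqref{eq:sandwich} retains this behaviour.

Theorem~\ref{thm:full} does not imply the stability estimate of \cite{GH}. Up to a power of $K$, its constant grows like $(1+\sqrt{2})^{2K}$ \cite{WidomWilf}, which is faster than $\binom{2K}{K}$. Estimate \eqref{eq:lower} can, however, be extracted from the proof in \cite{GH2} by inserting a monomial into \cite[Lemma~4.1]{GH2}, so we claim no priority for the value of the constant. That lemma requires a family of positive kernels, a binomial generating identity, and the evaluation of several weighted integrals. None of these is needed here, for either theorem. The integral in our Lemma~\ref{lem:norms} occurs in \cite[Lemma~3.3]{GH2} as a limit for $\abs{j}\to\infty$. Our observation is that, after a suitable scaling, it is a termwise lower bound for every $j$.

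Upper bounds independent of $K$ were obtained with Schur tests by Bisch, Hirvensalo, and Hyv\"onen~\cite{BHH} and, for an equivalent moment map, by Lionheart~\cite{Lionheart}. We do not use them. Like the two main theorems of \cite{GH}, our statements are for the disk. The conformal transfer to simply connected $C^{1,\alpha}$ domains in \cite[section~2]{GH} applies to them without change.

\subsection{Article structure}

Section~\ref{sec:prop} verifies Proposition~\ref{prop:L2}, so that nothing has to be imported from \cite{GH}. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and section~\ref{sec:recon} derives Theorem~\ref{thm:recon}. The complementary section~\ref{sec:full} treats optimality and Theorem~\ref{thm:full}; the earlier sections do not depend on it.

\section{Proof of Proposition~\ref{prop:L2}} \label{sec:prop}

For $m\geq1$ we may take $u_{f_m} = z^m/(\sqrt{2\pi}\,m)$ and $u_{f_{-m}} = \overline{u_{f_m}}$, whence
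\begin{equation} \label{eq:grad}
	\nabla u_{f_m} = \frac{z^{m-1}}{\sqrt{2\pi}}\,(1,\I), \qquad \nabla u_{f_{-m}} = \frac{\overline{z}^{\,m-1}}{\sqrt{2\pi}}\,(1,-\I).
\end{equation}
For a power series $\phi(z) = \sum_{i\geq0}\alpha_iz^i$, orthogonality of the monomials and the Cauchy--Schwarz inequality give Carleman's inequality~\cite{Carleman},
\begin{equation*}
	\int_D\abs{\phi^2}^2\,\di x = \sum_{n=0}^\infty\frac{\pi}{n+1}\Bigl|\sum_{i=0}^n\alpha_i\alpha_{n-i}\Bigr|^2 \leq \pi\Bigl(\sum_{i=0}^\infty\abs{\alpha_i}^2\Bigr)^2.
\end{equation*}
Applied to the positive and negative frequencies of $f$ separately, it yields $\norm{\nabla u_f}_{L^4(D)}\leq C\norm{f}_{L^2(\partial D)}$. The claim now follows from H\"older's inequality in \eqref{eq:F}. \hfill\qed

\section{Proof of Theorem~\ref{thm:main}} \label{sec:main}

\subsection{Matrix coefficients}

For $l,k\in\N_0$, define two sequences indexed by $q\in\N_0$:
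\begin{equation} \label{eq:h}
	h_{l,k}(q) = \frac{q(q-1)\cdots(q-k+1)}{(q+l+1)(q+l+2)\cdots(q+l+k+1)}, \qquad a_{l,k} = \sqrt{l+2k+1}\,h_{l,k}.
\end{equation}
The numerator has $k$ factors and equals one if $k=0$. Both sequences are nonnegative and vanish for $q<k$.

\begin{lemma} \label{lem:matrix}
	Let $\eta\in L^2(D)$. If $mn<0$, then $\inner{(F\eta)f_m,f_n}=0$. If $mn>0$, then
	\begin{equation} \label{eq:matrix}
		\inner{(F\eta)f_m,f_n} = -\frac{1}{\sqrt{\pi}}\sum_{k=0}^q c_{j,k}\,a_{\abs{j},k}(q), \qquad j=n-m,\quad q=\min\{\abs{m},\abs{n}\}-1.
	\end{equation}
\end{lemma}

\begin{proof}
	By \eqref{eq:grad}, the product $\nabla u_{f_m}\cdot\overline{\nabla u_{f_n}}$ is zero for $mn<0$. For $mn>0$ it equals $\pi^{-1}r^{l+2q}\e^{-\I j\theta}$, where $l=\abs{j}$. Inserting the expansion of $\eta$ into \eqref{eq:F} and integrating in $\theta$, we see that it suffices to show
	\begin{equation*}
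		\int_0^1 r^{l+2q}R^l_{l+2k}(r)\,2r\,\di r = h_{l,k}(q), \qquad k\in\N_0.
	\end{equation*}
	Put $t=r^2$. By the binomial theorem, \eqref{eq:R} is the same as Rodrigues' formula
	\begin{equation*}
		r^lR^l_{l+2k}(r) = \frac{1}{k!}\frac{\di^k}{\di t^k}\bigl[t^{l+k}(t-1)^k\bigr].
	\end{equation*}
	The bracket vanishes to order at least $k$ at $t=0$ and $t=1$. Hence $k$ integrations by parts turn the integral into
	\begin{equation*}
		\binom{q}{k}\int_0^1t^{q+l}(1-t)^k\,\di t = \binom{q}{k}\frac{(q+l)!\,k!}{(q+l+k+1)!} = h_{l,k}(q). \qedhere
	\end{equation*}
\end{proof}

Every $(j,q)\in\Z\times\N_0$ comes from exactly two pairs $(m,n)$ with $mn>0$, one positive and one negative. Summing the squared moduli of the matrix entries therefore gives
\begin{equation} \label{eq:HS}
	\norm{F\eta}_\HS^2 = \frac{2}{\pi}\sum_{j\in\Z}\,\Bigl\lVert\sum_{k=0}^Kc_{j,k}\,a_{\abs{j},k}\Bigr\rVert_{\ell^2}^2, \qquad \eta\in\mathcal{W}_K.
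\end{equation}

\subsection{A two-sided estimate}

\begin{lemma} \label{lem:norms}
	For all $l,k\in\N_0$,
	\begin{equation*}
		\frac{1}{2k+1} \leq \norm{a_{l,k}}_{\ell^2}^2 \leq 2.
	\end{equation*}
\end{lemma}

\begin{proof}
	Let $b=l+2k+1$. For $s\in\N_0$ and $s\leq x\leq s+1$,
	\begin{equation} \label{eq:sandwich}
		\frac{x^k}{(x+b)^{k+1}} \;\leq\; h_{l,k}(k+s) = \frac{1}{s+b}\prod_{i=1}^k\frac{s+i}{s+l+k+i} \;\leq\; \frac{1}{s+b},
	\end{equation}
	because each factor of the product lies between $x/(x+b)$ and $1$. Square, multiply by $b$, integrate over $x\in[s,s+1]$, and sum over $s$:
	\begin{equation*}
		\int_0^\infty\frac{b\,x^{2k}}{(x+b)^{2k+2}}\,\di x \;\leq\; \norm{a_{l,k}}_{\ell^2}^2 \;\leq\; \sum_{s=0}^\infty\frac{b}{(s+b)^2} \;\leq\; \frac{1}{b}+1 \;\leq\; 2.
	\end{equation*}
	The substitution $w=x/(x+b)$ turns the integral into $\int_0^1w^{2k}\,\di w = 1/(2k+1)$.
\end{proof}

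\subsection{Boundedness on $\mathcal{W}_K$ and stability on $\mathcal{A}_K$}

Fix $j\in\Z$ and let $l=\abs{j}$. For $\eta\in\mathcal{W}_K$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:norms} give
\begin{equation*}
	\Bigl\lVert\sum_{k=0}^Kc_{j,k}\,a_{l,k}\Bigr\rVert_{\ell^2}^2 \leq 2(K+1)\sum_{k=0}^K\abs{c_{j,k}}^2.
\end{equation*}
For $\eta\in\mathcal{A}_K$, all cross terms are nonnegative since $a_{l,k}\geq0$, so the same lemma gives
\begin{equation*}
	\Bigl\lVert\sum_{k=0}^Kc_{j,k}\,a_{l,k}\Bigr\rVert_{\ell^2}^2 = \sum_{k,k'=0}^K\redel(c_{j,k}\overline{c_{j,k'}})\,\inner{a_{l,k},a_{l,k'}}_{\ell^2} \geq \frac{1}{2K+1}\sum_{k=0}^K\abs{c_{j,k}}^2.
\end{equation*}
Summing these inequalities over $j$ in \eqref{eq:HS} proves \eqref{eq:upper} and \eqref{eq:lower}. \hfill\qed

\section{Proof of Theorem~\ref{thm:recon}} \label{sec:recon}

Choose $m=\sgn(j)(k+1)$ and $n=\sgn(j)(l+k+1)$ in \eqref{eq:matrix}, so that $n-m=j$ and $q=k$. By \eqref{eq:h},
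\begin{equation*}
	\binom{l+2k}{k}h_{l,i}(k) = \frac{(l+2k)!}{(k-i)!\,(l+k+i+1)!} = \frac{1}{l+k+i+1}\binom{l+2k}{k-i}, \qquad 0\leq i\leq k.
\end{equation*}
Consequently,
\begin{equation*}
	-\sqrt{\pi(l+2k+1)}\binom{l+2k}{k}\inner{(F\eta)f_m,f_n} = \sum_{i=0}^kc_{j,i}\frac{\sqrt{(l+2k+1)(l+2i+1)}}{l+k+i+1}\binom{l+2k}{k-i}.
\end{equation*}
The term with $i=k$ is $c_{j,k}$, and solving for it gives the formula. \hfill\qed

\section{Optimality and proof of Theorem~\ref{thm:full}} \label{sec:full}

Let $G_l = [\inner{a_{l,k},a_{l,k'}}_{\ell^2}]_{k,k'=0}^K$. In view of \eqref{eq:HS}, Theorem~\ref{thm:full} is equivalent to
\begin{equation} \label{eq:goal}
	\inf_{l\in\N_0}\lambda_{\min}(G_l) = \mu_K,
\end{equation}
where $\lambda_{\min}$ denotes the smallest eigenvalue.

\subsection{High angular frequencies}

As in \cite[Lemma~3.3]{GH2}, the matrices $G_l$ converge to $\mathsf{H}$. Indeed, for $x>0$ and $l\to\infty$, the functions $\sqrt{l}\,a_{l,k}(\lfloor lx\rfloor)$ tend to $x^k/(1+x)^{k+1}$ by \eqref{eq:h}. For $l\geq1$ they are at most $\sqrt{2k+2}/(1+x)$, because $h_{l,k}(q)\leq1/(q+l+1)$. Dominated convergence gives
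\begin{equation} \label{eq:limit}
	\inner{a_{l,k},a_{l,k'}}_{\ell^2} = \int_0^\infty l\,a_{l,k}(\lfloor lx\rfloor)\,a_{l,k'}(\lfloor lx\rfloor)\,\di x \;\longrightarrow\; \int_0^\infty\frac{x^{k+k'}}{(1+x)^{k+k'+2}}\,\di x = \frac{1}{k+k'+1}.
\end{equation}
The infimum in \eqref{eq:goal} is thus at most $\mu_K$.

\begin{remark} \label{rem:optimal}
	The unit vectors $\psi_{l,K}\in\mathcal{H}_K$ satisfy $\norm{F\psi_{l,K}}_\HS^2\to 2/(\pi(2K+1))$ by \eqref{eq:HS} and \eqref{eq:limit}. Hence the constant in \eqref{eq:lower} cannot be reduced.
\end{remark}

\subsection{A telescoping sum}

It remains to prove $\lambda_{\min}(G_l)\geq\mu_K$ for a fixed $l$. Write $h_k=h_{l,k}$ and
\begin{equation*}
	b_k = l+2k+1, \qquad \omega_k = k(k+l+1), \qquad \sigma_k = \omega_k+\frac{l+1}{2}, \qquad M = \biggl[\frac{\sqrt{b_kb_{k'}}}{\sigma_k+\sigma_{k'}}\biggr]_{k,k'=0}^K.
\end{equation*}
The matrix $M$ is positive definite, being the Gram matrix of the linearly independent functions $\sqrt{b_k}\,\e^{-\sigma_ks}$ in $L^2((0,\infty))$. The next proof is a discrete version of the usual energy argument for Lyapunov equations.

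\begin{lemma} \label{lem:telescope}
	The matrix $G_l-M$ is positive semidefinite.
\end{lemma}

\begin{proof}
	Set $h_k(-1)=0$ and $d_k(q)=h_k(q)-h_k(q-1)$. From \eqref{eq:h} we read off the recurrence $q(q+l)h_k(q-1) = (q-k)(q+l+k+1)h_k(q)$, that is,
	\begin{equation} \label{eq:rec}
		q(q+l)\,d_k(q) = (\omega_k-q)\,h_k(q), \qquad q\in\N_0.
	\end{equation}
	The sequence $T(q) = (q+1)(q+l+1)h_k(q)h_{k'}(q)$ satisfies $T(-1)=0$ and $T(q)\to1$ as $q\to\infty$. With all terms on the right evaluated at $q$, \eqref{eq:rec} gives
	\begin{align*}
		T(q)-T(q-1) &= (2q+l+1)h_kh_{k'} + q(q+l)(d_kh_{k'}+h_kd_{k'}-d_kd_{k'}) \\
		&= (\sigma_k+\sigma_{k'})h_kh_{k'} - q(q+l)d_kd_{k'}.
	\end{align*}
	Summing over $q\in\N_0$, we obtain
	\begin{equation*}
		(\sigma_k+\sigma_{k'})\inner{h_k,h_{k'}}_{\ell^2} = 1+\sum_{q=0}^\infty q(q+l)\,d_k(q)\,d_{k'}(q).
	\end{equation*}
	Since $(\sigma_k+\sigma_{k'})^{-1} = \int_0^\infty\e^{-(\sigma_k+\sigma_{k'})s}\,\di s$, it follows for every $c\in\C^{K+1}$ that
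	\begin{equation*}
		c^*(G_l-M)c = \sum_{q=0}^\infty q(q+l)\int_0^\infty\Bigl|\sum_{k=0}^Kc_k\sqrt{b_k}\,d_k(q)\,\e^{-\sigma_ks}\Bigr|^2\,\di s \geq 0. \qedhere
	\end{equation*}
\end{proof}

\subsection{Comparison with the Hilbert matrix}

We use the classical formula for the inverse of a Cauchy matrix; see~\cite{Schechter}. If $x_0,\dots,x_K$ are distinct positive numbers, then the inverse of $[(x_k+x_{k'})^{-1}]_{k,k'=0}^K$ has the entries
\begin{equation} \label{eq:cauchy}
	\frac{P_k(x)P_{k'}(x)}{x_k+x_{k'}}, \qquad \text{where} \quad P_k(x) = \frac{\prod_{i}(x_k+x_i)}{\prod_{i\neq k}(x_k-x_i)}
\end{equation}
and $i$ runs over $0,\dots,K$. The Hilbert matrix corresponds to the numbers $\tau_k=k+\frac{1}{2}$. In particular, $(\mathsf{H}^{-1})_{k,k'}$ has the sign $(-1)^{k+k'}$.

Let $\beta_{k,i} = k+i+l+1 = (b_k+b_i)/2$. Then
\begin{equation*}
	\sigma_k-\sigma_i = \beta_{k,i}(\tau_k-\tau_i), \qquad \sigma_k+\sigma_i = k^2+i^2+(k+i+1)(l+1) = \rho_{k,i}\,\beta_{k,i}(\tau_k+\tau_i)
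\end{equation*}
with $0<\rho_{k,i}\leq1$, because $k^2+i^2\leq(k+i+1)(k+i)$. Thus $P_k(\sigma) = b_kP_k(\tau)\prod_i\rho_{k,i}$, and \eqref{eq:cauchy} yields
\begin{equation*}
	(M^{-1})_{k,k'} = \frac{\sqrt{b_kb_{k'}}}{\beta_{k,k'}}\,\Bigl(\prod_{i\neq k'}\rho_{k,i}\Bigr)\Bigl(\prod_{i}\rho_{k',i}\Bigr)\,(\mathsf{H}^{-1})_{k,k'}.
\end{equation*}
The first three factors on the right lie in $(0,1]$. Given a unit vector $c\in\C^{K+1}$, put $y_k=(-1)^k\abs{c_k}$. Then
\begin{equation*}
	c^*M^{-1}c \leq \sum_{k,k'=0}^K\abs{(\mathsf{H}^{-1})_{k,k'}}\,\abs{c_k}\,\abs{c_{k'}} = y^*\mathsf{H}^{-1}y \leq \frac{1}{\mu_K}.
\end{equation*}
Together with Lemma~\ref{lem:telescope}, this gives $\lambda_{\min}(G_l)\geq\lambda_{\min}(M)\geq\mu_K$. Hence \eqref{eq:goal} holds, and Theorem~\ref{thm:full} is proved. \hfill\qed

\end{document}
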